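\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{Explicit construction of arbitrary logic gates from one multisoliton solution of the Manakov system, and bounds on the number of solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a gate for every Boolean function of $n$ inputs from a single bright multisoliton solution of the Manakov system. Each input bit is carried by one soliton, all other solitons are launched in states independent of the inputs, and no time gating is used. A Boolean formula with $L$ leaves is realized by $n+3L$ solitons, with any prescribed output contrast. Every function is realized by at most $(3+o(1))2^n/n$ solitons, while almost all functions need more than $2^n/(8n)$, so that this order is optimal. We also show that any gate with $N$ solitons and $W$-bit parameters can be simulated by a Boolean circuit of depth $O(\log^2 NW)$. Thus ungated collisions have the power of Boolean formulas up to a quasi-polynomial change of size. They cannot simulate general circuits efficiently unless $\mathrm{P}\subseteq\mathrm{NC}^2/\mathrm{poly}$.
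\end{abstract}
\end{frontmatter}

\section{Introduction}
In collision based computing, information is carried by localized objects moving in a uniform medium and is processed where they meet \cite{fredkin,ada}. There are no wires or fabricated components, and the program is contained in the incoming objects. Optical vector solitons are natural candidates for such objects. They survive collisions, and their polarization is a state which a collision can change.

The standard model for these solitons is the integrable Manakov system \cite{man}
\begin{equation}
i q_z+q_{tt}+2\big(|q_1|^2+|q_2|^2\big)q=0,\qquad q=(q_1,q_2)^T,
\label{manakov}
\end{equation}
where $z$ is the propagation distance and $t$ the retarded time. Its energy sharing collisions were described explicitly by Radhakrishnan, Lakshmanan and Hietarinta \cite{hie} and have been observed in experiment \cite{expt}.

Here we ask which logical operations a single solution of (\ref{manakov}) can perform, and how many solitons they require. The difficulty is that any two solitons with different velocities collide. Small gates therefore cannot simply be wired together, since the solitons of one gate pass through those of all the others. We first review the earlier constructions, then present one which takes every collision into account, and finally derive limits which apply to all constructions.

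\section{Brief review of earlier soliton gates and statement of results}
Jakubowski, Steiglitz and Squier \cite{jaku} expressed the Manakov collision as a linear fractional transformation of a complex state and designed a NOT operation. Steiglitz \cite{steig} obtained COPY, FANOUT and NAND from fixed auxiliary solitons, and showed that \emph{time-gated} spatial solitons can simulate any circuit gate by gate. There the beams are switched on and off so that unwanted collisions do not occur. Restoration of logic levels was treated in Ref.~\cite{rand}, and these developments are reviewed in Ref.~\cite{review}. The universality argument does not apply once the gating is removed.

Kanna and Lakshmanan \cite{kannapre} proposed to regard a multisoliton solution itself as a gate. Vijayajayanthi, Kanna, Lakshmanan and Murali \cite{one} obtained the one-input COPY, NOT and ONE gates in this way from the three soliton solution, and their paper is our starting point. Four soliton solutions later gave NOR and OR \cite{two}, and then NAND, AND, XOR and XNOR \cite{three}. In Refs.~\cite{one,two,three} the polarization parameter of the output soliton is assigned as a function of the inputs, except for the constant gate. In general, the state in which that soliton is launched must then be changed along with the inputs. In a different scheme, based on soliton generation in the scalar nonlinear Schr\"odinger equation, all Boolean functions of three variables were recently obtained numerically \cite{falsi}.

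In this paper all auxiliary solitons are launched in fixed states, and the number $n$ of inputs is arbitrary. {\it We show that $n+3L$ solitons evaluate any formula with $L$ leaves (Theorem~\ref{formula}), that the hardest functions take a number of solitons of exact order $2^n/n$ (Theorems~\ref{upper} and \ref{lower}), and that every ungated gate can be simulated by a circuit of small depth (Theorem~\ref{depth}).} We know of no earlier bounds of these kinds for Manakov collisions.

Several of our tools are known. The description of the collision in Section~3 belongs to the factorization theory of Refs.~\cite{tsuchida,apt,cz}. The sums in Lemma~\ref{readout} are those of Cauchy's rational interpolation formula \cite{cauchy}. Our rules for AND and OR are those of series--parallel networks. The order $2^n/n$ for ordinary circuits is due to Shannon \cite{shannon} and Lupanov \cite{lupanov}, and we use Lupanov's decomposition of a truth table. Counting sign patterns \cite{warren} is a standard method for circuits with real parameters \cite{turan}. An analogy between integrability and fast parallel prediction was noted by Moore \cite{moore}. Limits on computation have been studied for soliton automata which transfer no state \cite{when} and for integrable quantum scattering \cite{balls}.

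\section{Characterization of the $N$-soliton collision}
The $N$-soliton solution (\ref{appA}) depends on complex wave numbers $k_j=k_{jR}+ik_{jI}$ and nonzero vectors $\alpha_j=(\alpha_j^{(1)},\alpha_j^{(2)})^T$. We take $k_{jR}>0$ and $k_{1I}>\dots>k_{NI}$. Soliton $S_j$ has amplitude $k_{jR}$, velocity $2k_{jI}$, and polarization vectors $A^{j\pm}$ as $z\to\pm\infty$. The \emph{state} $\rho$ of a vector is the ratio of its first component to its second, and $\rho^{j\pm}$ is the state of $A^{j\pm}$. We write $\propto$ for equality up to a nonzero scalar.

Define
\begin{equation}
M(\lambda;k,p)=I-\frac{k+k^*}{\lambda+k^*}\,\frac{pp^\dagger}{p^\dagger p},\qquad
b_k(\lambda)=\frac{\lambda-k}{\lambda+k^*}.
\end{equation}
This matrix multiplies $p$ by $b_k(\lambda)$ and fixes the orthogonal vector $p^\perp=(-p^{(2)*},p^{(1)*})^T$. For a set $J$ of indices put
\begin{equation}
B_J(\lambda)=I-\sum_{i,l\in J}\frac{\alpha_i\,(G_J^{-1})_{il}\,\alpha_l^\dagger}{\lambda+k_l^*},
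\qquad G_{li}=\frac{\alpha_l^\dagger\alpha_i}{k_l^*+k_i},
\label{BJ}
\end{equation}
where $G_J$ is the principal submatrix of $G$ on $J$. The matrix $G$ is the Gram matrix of the functions $\alpha_ie^{-k_is}$ on $s>0$. Hence it is positive definite for any distinct wave numbers in the right half plane, even if some velocities agree.

The collision is described by
\begin{gather}
A^{j-}\propto B_{\{1,\dots,j-1\}}(k_j)\alpha_j,\qquad
A^{j+}\propto B_{\{j+1,\dots,N\}}(k_j)\alpha_j,\label{asym}\\
B_{J\cup\{j\}}(\lambda)=M\big(\lambda;k_j,B_J(k_j)\alpha_j\big)B_J(\lambda),\qquad j\notin J.\label{fact}
\end{gather}
These relations are derived in our notation in \ref{appA}. With $M_i(\lambda)=M(\lambda;k_i,A^{i-})$ they give
\begin{equation}
\alpha_j\propto M_1(k_j)^{-1}\cdots M_{j-1}(k_j)^{-1}A^{j-}.
\label{inv}
\end{equation}
So the incoming states can be prescribed freely. They determine the outgoing states, whatever the positions and overall phases of the solitons.

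We shall also need these formulas without denominators. In (\ref{inv}) one may use
\begin{equation}
M(\lambda;k,p)^{-1}\propto(\lambda-k)(p^\dagger p)I+(k+k^*)pp^\dagger .
\label{adj}
\end{equation}
For $o\notin J$, the Schur complement formula gives $B_J(k_o)\alpha_o\propto V$, where
\begin{equation}
V^{(s)}=\prod_{l\in J}\ \prod_{i\in J\cup\{o\}}(k_l^*+k_i)\
\begin{vmatrix}G_J&(G_{lo})_{l\in J}\\ (\alpha_i^{(s)})_{i\in J}&\alpha_o^{(s)}\end{vmatrix},\qquad s=1,2.
\label{V}
\end{equation}
The prefactor clears the denominators row by row.

\section{Theory of construction of many-input gates}
\subsection{Definition of a soliton gate}
An \emph{$N$-soliton gate} for $f:\{0,1\}^n\to\{0,1\}$ has fixed wave numbers, $n$ input solitons and an output soliton $S_o$. The $i$th input soliton is launched with polarization $e_1=(1,0)^T$ if $x_i=1$ and $e_2=(0,1)^T$ if $x_i=0$. The incoming states of all other solitons are independent of $x$. Using the threshold of Ref.~\cite{one}, we require
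\[
|\rho^{o+}|>1\ \text{ if } f(x)=1,\qquad |\rho^{o+}|<1\ \text{ if } f(x)=0 .
\]
The gate has \emph{contrast} $C$ if these inequalities hold with $C$ and $1/C$, respectively, in place of $1$.

The gate has \emph{word length} $W$ if the real and imaginary parts of the wave numbers, and of suitable multiples of the incoming polarization vectors, are ratios of $W$-bit integers. This measures precision. A gate with $|k_j|\le2^W$ which tolerates errors $2^{-W}$ in its wave numbers and unit polarization vectors can be rounded to word length $O(W)$.

\subsection{Principle of the construction}
Call $S_1,\dots,S_{o-1}$ the \emph{front group} and $S_o,\dots,S_N$ the \emph{rear group}. We put the inputs in the front group. For $l\ge o$, Eq.~(\ref{inv}) becomes
\begin{equation}
\alpha_l\propto M_1(k_l)^{-1}\cdots M_{o-1}(k_l)^{-1}\beta_l ,
\label{front}
\end{equation}
where the $\beta_l$ are the parameters which the rear group would have on its own. We may choose the $\beta_l$ freely. The incoming states of the rear group then follow from (\ref{asym}) applied to that group alone, and do not depend on $x$.

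The design thus splits exactly into two parts. Through (\ref{front}), the front group writes information about the inputs into each $\alpha_l$ separately. Through (\ref{asym}), the rear group combines these vectors into $A^{o+}$. We shall arrange the rear wave numbers in nested triples, so that each triple performs one logical operation.

\subsection{State of the output soliton}
For distinct numbers $\lambda_1,\dots,\lambda_{2m+1}$ and vectors $a_1,\dots,a_{2m+1}$, define
\begin{equation}
Z_r=\sum_{|Q|=r}\frac{\prod_{i\in Q}a_i^{(1)}\prod_{j\notin Q}a_j^{(2)}}{\prod_{i\in Q,\,j\notin Q}(\lambda_i-\lambda_j)},
\qquad
\Phi=\begin{pmatrix}(-1)^mZ_{m+1}\\ Z_m\end{pmatrix},
\label{Phi}
\end{equation}
where $Q$ runs over subsets of $\{1,\dots,2m+1\}$.

\begin{lemma}\label{readout}
Let $|J|=m$ and $o\notin J$. Form $\Phi$ from the pairs $(k_l,\alpha_l)$, $l\in J\cup\{o\}$, and $(-k_l^*,\alpha_l^\perp)$, $l\in J$. If $\Phi\ne0$, then $B_J(k_o)\alpha_o\propto\Phi$.
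\end{lemma}

For three pairs $(w_c,a_c)$, Eq.~(\ref{Phi}) reduces to
\begin{equation}
\Phi=\frac{1}{w_1-w_2}\left(\frac{[a_1,a_3]\,a_2}{w_1-w_3}-\frac{[a_2,a_3]\,a_1}{w_2-w_3}\right),
\label{triple}
\end{equation}
where $[a,a']$ is the determinant with columns $a,a'$. Up to a scalar, this rule commutes with every invertible linear map of the vectors.

Now take a rooted tree in which each internal vertex has three children, and label the edges to them by three distinct numbers. Give each leaf $i$ a vector $a_i$ and the number
\begin{equation}
\lambda_i=w^{(0)}+w^{(1)}\delta+\dots+w^{(d-1)}\delta^{d-1},
\label{nodes}
\end{equation}
where $w^{(0)},\dots,w^{(d-1)}$ are the labels on the path from the root to $i$. Assign a vector to each internal vertex by applying (\ref{triple}) to the labels and vectors of its children.

\begin{lemma}\label{cluster}
There are an integer $E$ and a constant $\gamma\ne0$ such that, as $\delta\to0$, $\delta^E\Phi$ tends to $\gamma$ times the vector assigned to the root.
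\end{lemma}

Both lemmas are proved in \ref{appB}.

\subsection{Reading the inputs}
A \emph{test} is a condition $(x_h,\dots,x_i)=(x_h^0,\dots,x_i^0)$ on consecutive bits. Variables and their negations are tests with $h=i$. Fix $0<\eps<1$ and use the slightly rotated orthogonal basis $(1,-\eps)^T$, $(\eps,1)^T$. In this basis a vector of state $\rho$ has state
\begin{equation}
y=\frac{\rho-\eps}{1+\eps\rho}.
\end{equation}

\begin{lemma}\label{load}
Let $\lambda_o,\dots,\lambda_N$ be distinct positive numbers. Attach tests to $L$ of them, and prescribed states to the others. There are a front group of $n+L$ solitons, rear wave numbers $k_l$ and vectors $\beta_l$, depending on a parameter $\tau$, such that the following holds for every $x$ as $\tau\to0^+$. Each $k_l$ tends to $\lambda_l$. If $l$ carries a test, the state of $\alpha_l$ tends to $y=0$ when the test is true and to $y=\infty$ when it is false. Otherwise it tends to the prescribed state.
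\end{lemma}

\begin{proof}
Give the $i$th input soliton the amplitude $\tau_i=\tau^{2(n+1-i)}$. For a test on $x_h,\dots,x_i$ attached to $\lambda_l$, introduce a \emph{reader} soliton with amplitude $\lambda_l+\tau\tau_h$ and polarization $(1,-\eps)^T$. The factors in (\ref{front}) act in the order $S_{o-1},\dots,S_1$. In this order we place input $1$, the readers of the tests ending at bit $1$, input $2$, the readers of the tests ending at bit $2$, and so on. Set $k_{jI}=(N-j)\tau^{2n+2}$ for all $j$.

Three kinds of factors act on $\beta_l$.
\begin{itemize}
\item[(a)] Input $j$ multiplies $\rho$ by $1+(2x_j-1)(2/\lambda_l+o(1))\tau_j$.
\item[(b)] The reader attached to $\lambda_{l'}\ne\lambda_l$ multiplies $y$ by a number tending to $(\lambda_l+\lambda_{l'})/(\lambda_l-\lambda_{l'})$.
\item[(c)] The reader attached to $\lambda_l$ multiplies $y$ by $-(2\lambda_l+o(1))/(\tau\tau_h)$.
\end{itemize}
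The maps (a) and (b) converge to invertible linear fractional maps which fix $y=0$ and $y=\infty$ and do not depend on $x$. If $l$ carries no test, only these maps occur. We then choose $\beta_l$ so that $\alpha_l$ has exactly the prescribed state for $x=(0,\dots,0)$, and the claim follows.

If $l$ carries a test on $x_h,\dots,x_i$, fix an input $x^0$ satisfying it. Choose $\beta_l$ so that, for $x^0$, the state just before (c) is exactly $y=0$. For every $x$, all states before (c) then tend to $y=0$. Near this point the maps (a) and (b) change distances by factors bounded above and away from zero.

If $x$ and $x^0$ agree in the bits $1,\dots,i$, then $y=0$ after (c). Otherwise let $j\le i$ be the last of these bits in which they differ. Just before input $j$, the states for $x$ and $x^0$ differ by $O(\tau^2\tau_j)$. Since $y=0$ means $\rho=\eps\ne0$, input $j$ creates a difference of exact order $\tau_j$. The later maps before (c) are the same for $x$ and $x^0$, and preserve this order. After (c), $|y|$ therefore has exact order
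\[
\frac{\tau_j}{\tau\tau_h}=\tau^{2(h-j)-1}.
\]
This tends to $0$ if $j<h$, when the test is true, and to $\infty$ if $j\ge h$, when it is false. The remaining maps preserve both limits.
\end{proof}

\section{Demonstration of the construction of logic gates}
\subsection{NOR and NAND gates}
We begin with small gates which need only (\ref{asym}) and (\ref{front}). Take $n$ input solitons followed by a rear group of two. The output soliton has $k_o=1+iv$ with $v>0$ and $\beta_o=e_2$, and the last soliton has $k_N=1$. The front factors are diagonal, so $\alpha_o\propto e_2$. If $\beta_N$ has state $\sigma_0$, then $\alpha_N$ has state $\sigma=\sigma_0\prod_{j\le n}b_{k_j}(1)^{1-2x_j}$. From $A^{o+}\propto M(k_o;1,\alpha_N)e_2$ we get
\begin{equation}
|\rho^{o+}|^2=\frac{4|\sigma|^2}{4|\sigma|^4+v^2(1+|\sigma|^2)^2}.
\label{nor}
\end{equation}

Choose $k_1,\dots,k_n$ on the circle $|b_k(1)|=b_0<1$, with positive decreasing imaginary parts, and let $|\sigma_0|=b_0^{2r-1-n}$. Then $|\sigma|\le b_0$ if fewer than $r$ bits equal $1$, and $|\sigma|\ge1/b_0$ otherwise. As $v\to0$, Eq.~(\ref{nor}) gives $|\rho^{o+}|\to1/|\sigma|$. So $n+2$ solitons realize NOR ($r=1$) and NAND ($r=n$) with any contrast below $1/b_0$. For $n=1$ this is a three soliton NOT gate with fixed auxiliary states.

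\begin{table}[!ht]
\centering
\caption{Truth table and intensity ratios of the NOR gate, from Eq.~(\ref{nor}).}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
$x_1$&$x_2$&$|\sigma|^2$&$|\rho^{3+}|^2$&Output\\\hline
0&0&$1/5$&4.59&1\\
1&0&5&0.199&0\\
0&1&20&0.050&0\\
1&1&500&0.002&0\\\hline
\end{tabular}
\end{table}

For an example with equal amplitudes, take $k_1=1+i$, $k_2=1+2i/3$, $k_3=1+i/10$, $k_4=1$ and $\sigma_0=3+i$. The auxiliary solitons are launched with $\rho^{3-}=0$ and $\rho^{4-}=\sigma_0/b_{k_3}(1)=-17+61i$ for all four inputs. Here $|b_{k_1}(1)|^2=1/5$ and $|b_{k_2}(1)|^2=1/10$, which gives Table~\ref{tab}.

\subsection{Gate for an arbitrary formula}
A \emph{formula} is a binary tree whose internal vertices are AND or OR and whose leaves are tests. A variable may occur in any number of leaves. Ordinary Boolean formulas are included, since negations can be moved to the leaves.

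\begin{theorem}\label{formula}
Let $f$ be given by a formula with $L$ leaves on $n$ bits, and let $C\ge1$ be an integer. Then $f$ has a gate with $n+3L$ solitons and contrast $C$. Its word length is bounded by a polynomial in $n$, $L$ and $\log C$.
\end{theorem}

\begin{proof}
Let $D$ be the depth of the formula, and put $\vartheta=1/(4C)$ and $\eps=2^{-D}\vartheta$.

\emph{The rear group.} Label the two edges below each internal vertex by $1$ and $-1$. Add a third edge, labelled $0$, leading to a new \emph{bias} leaf. The resulting tree $T$ has $2L-1$ leaves. Give them real vectors $\alpha_l$ with the following states, where $u=(y+\eps)/(1+\eps y)$ is an auxiliary coordinate:
\[
\begin{array}{c|cccc}
&\text{true test}&\text{false test}&\text{bias of OR}&\text{bias of AND}\\\hline
y&0&\infty&-\eps&-1/\eps\\
u&\eps&1/\eps&0&\infty
\end{array}
\]
Form a larger tree whose root has three children. The first, with edge label $1$, is $T$. The second, with label $-1$, is a copy of $T$ with all labels negated and vectors $\alpha_l^\perp$. The third, with label $1+\eps$, is a leaf $o$ whose vector has $y=1$.

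The rear group consists of $o$ and the set $J$ of leaves of $T$. For the moment give it the real wave numbers $\lambda_l$ of (\ref{nodes}), which are positive and distinct for $0<\delta\le\eps/3$. The leaves of the larger tree then carry exactly the pairs of Lemma~\ref{readout}.

\emph{Evaluation of the tree.} For the labels $(1,-1,0)$, the rule (\ref{triple}) is $\frac12([a_1,a_3]a_2+[a_2,a_3]a_1)$. We may apply it in the coordinate $u$. If the first two children have positive values $u_1,u_2$, the result is nonzero and has the value
\begin{equation}
u=\frac{u_1+u_2}{2}\quad\text{(AND)},\qquad
u=\frac{2u_1u_2}{u_1+u_2}\quad\text{(OR)}.
\end{equation}
Thus all these values lie in $[\eps,1/\eps]$. The first mean lies between $\frac12\max(u_1,u_2)$ and $\max(u_1,u_2)$. The second lies between $\min(u_1,u_2)$ and $2\min(u_1,u_2)$. By induction, a subformula of depth $d$ has $u\le2^d\eps$ if it is true, and $u\ge1/(2^d\eps)$ if it is false.

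The vector $p$ at the top of $T$ has $y=(u-\eps)/(1-\eps u)$. Hence $0\le y\le\vartheta$ if $f(x)=1$, and $1/\vartheta\le y\le\infty$ if $f(x)=0$. The copy of $T$ yields $p^\perp$, because $\perp$ is a rotation on real vectors and (\ref{triple}) is unchanged when all labels are negated. At the root, (\ref{triple}) gives a nonzero multiple of
\begin{equation}
p^\perp+\frac{\eps}{2+\eps}\,\frac{y+1}{y-1}\,p ,
\label{root}
\end{equation}
where the last fraction is $1$ if $y=\infty$.

Since $|y+1|\le2|y-1|$, the line spanned by (\ref{root}) is within an angle $\eps$ of $p^\perp$. In turn, $p^\perp$ is within $\vartheta$ of the first rotated axis if $f(x)=1$, and of the second if $f(x)=0$. These axes are within $\eps$ of $e_1$ and $e_2$. The total angle is at most $3\vartheta<\pi/(4C)\le\arctan(1/C)$. By Lemmas~\ref{readout} and \ref{cluster}, for all small $\delta>0$ the vector $B_J(\lambda_o)\alpha_o$ satisfies the strict inequalities of contrast $C$ for every $x$. Fix such a $\delta$.

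\emph{The front group.} Apply Lemma~\ref{load} to the numbers $\lambda_l$, with the above states prescribed for the bias leaves and for $o$. The direction of $B_J(k_o)\alpha_o$ is continuous in the distinct wave numbers and in the directions of the $\alpha_l$. The strict inequalities therefore hold for $A^{o+}$ for all small $\tau>0$. The velocities are now distinct and correctly ordered, and $N=(n+L)+2L$. The word length is estimated in \ref{appC}.
\end{proof}

\subsection{Gate for an arbitrary truth table}
A test on many bits costs no more solitons than a test on one. Combining this with Lupanov's decomposition \cite{lupanov} gives the following bound.

\begin{theorem}\label{upper}
Every function of $n$ bits has a gate of any prescribed contrast with at most $(3+o(1))2^n/n$ solitons.
\end{theorem}

\begin{proof}
For large $n$ put $r=\lceil2\log_2n\rceil$ and $s=n-2r$. Write $x=(x',x'')$, where $x''$ consists of the last $r$ bits. Divide $\{0,1\}^r$ into $\lceil2^r/s\rceil$ strips of at most $s$ strings. For each strip $P$ and nonempty $U\subseteq P$, let $X_U$ be the set of all $a'$ such that $\{a''\in P:f(a',a'')=1\}=U$. Then
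\[
f(x)=\bigvee_{P}\ \bigvee_{U}\Big(\bigvee_{a'\in X_U}(x'=a')\Big)\wedge\Big(\bigvee_{a''\in U}(x''=a'')\Big),
\]
where terms with empty $X_U$ are omitted. (For $f=0$ use $(x_1=0)\wedge(x_1=1)$.) For each strip the sets $X_U$ are disjoint. Hence
\[
L\le(2^r/s+1)\big(2^{n-r}+s2^s\big)=(1+o(1))\,2^n/n ,
\]
and Theorem~\ref{formula} applies.
\end{proof}

\section{Limits on logic gates made from soliton collisions}
\subsection{Minimum number of solitons}
The next bound holds for arbitrary parameters, with no restriction on precision or contrast.

\begin{theorem}\label{lower}
The fraction of functions of $n$ bits which have a gate with at most $2^n/(8n)$ solitons tends to zero as $n\to\infty$.
\end{theorem}

\begin{proof}
We use Warren's theorem \cite{warren}: if $\mu\ge\nu$, then $\mu$ real polynomials of degree at most $d$ in $\nu$ variables take at most $(4ed\mu/\nu)^\nu$ sign patterns in $\{+,-\}^\mu$.

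Fix $N\le N_0=2^n/(8n)$ and one of the at most $N^{n+1}$ choices of input and output solitons. The defining inequalities of a gate are strict. By continuity we may therefore assume that each auxiliary polarization has the form $(\rho,1)^T$. The gate is then specified by at most $4N$ real variables.

By (\ref{inv}) and (\ref{adj}), for each $x$ the vectors $\alpha_j$ can be taken to be polynomials of degree at most $3N$ in these variables. Each row of (\ref{V}), with its denominators cleared, has degree at most $7N$. So $F_x=|V^{(1)}|^2-|V^{(2)}|^2$ has degree at most $14N^2$. The signs of the $2^n$ polynomials $F_x$ determine $f$, and the number of their patterns is at most
\[
(14eN2^n)^{4N}\le(5\cdot4^n/n)^{4N_0}=(5/n)^{4N_0}\,2^{2^n}.
\]
The fraction in question is thus at most $N_0^{n+2}(5/n)^{4N_0}$, which tends to zero.
\end{proof}

\subsection{Role of time gating}
A circuit, unlike a formula, can reuse an intermediate result. Time-gated solitons can do the same \cite{steig}. We now show that ungated solitons are much closer to formulas. Below, circuits consist of NOT gates and two-input AND and OR gates, and their size includes the inputs.

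\begin{theorem}\label{depth}
If $f$ has a gate with $N\ge2$ solitons and word length $W$, then $f$ has a Boolean circuit of size $(NW)^{O(1)}$ and depth $O(\log^2NW)$.
\end{theorem}

\begin{proof}
The states are unchanged if all wave numbers are multiplied by the same positive number, or if a polarization vector is rescaled. We may thus assume that all parameters are Gaussian integers with $O(NW)$ bits. The input bits only select between two values for certain vectors and matrices in (\ref{inv}).

By (\ref{adj}), each $\alpha_j$ is a product of fewer than $N$ matrices and one vector, all over the Gaussian integers. These products can be formed simultaneously for all $j$. The entries of (\ref{V}), with denominators cleared, take one further iterated product. Berkowitz's division-free algorithm \cite{berk} obtains a determinant of order at most $N$ by forming matrix powers and then one product of at most $N$ matrices.

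Evaluating each iterated product along a balanced tree, we obtain $V$ in $O(\log N)$ rounds of matrix multiplication. All numbers have $(NW)^{O(1)}$ bits. Multiplication, iterated addition and comparison of integers have circuits of polynomial size and logarithmic depth \cite{vollmer}. So each round has depth $O(\log NW)$, and so does the final comparison of $|V^{(1)}|^2$ with $|V^{(2)}|^2$.
\end{proof}

The proof is unchanged if an input bit drives several solitons. The theorem also covers ungated networks of separate two soliton collisions, including parallel beams and collisions which stop at the end of the medium. To be precise, consider any fixed sequence of collisions in which a soliton overtakes its slower right neighbour, with the states changing according to (\ref{asym}) for $N=2$. The output may be read from any soliton.

Suppose first that the $k_j$ are distinct, and define the $\alpha_j$ by (\ref{inv}). Then at every stage $S_j$ has polarization $B_J(k_j)\alpha_j$, where $J$ is the set of solitons on its left. Indeed, let $S_i,S_j$ be neighbours with the set $J$ to the left of both. By (\ref{fact}), their polarizations are the incoming ones of the two soliton solution with parameters $B_J(k_i)\alpha_i$ and $B_J(k_j)\alpha_j$. By (\ref{fact}) again, its outgoing polarizations have the asserted form. The output is therefore still given by (\ref{V}).

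If some parallel solitons have equal wave numbers, replace $k_j$ by $k_j+j\kappa$. Each collision depends continuously on $\kappa$, so $f$ is unchanged for small $\kappa>0$. By \ref{appC}, a value of $\kappa$ with $(NW)^{O(1)}$ bits suffices.

Let $\mathrm P$ be the class of problems solvable in polynomial time. Let $\mathrm{NC}^j/\mathrm{poly}$ be the class of those having circuits of polynomial size and depth $O(\log^jn)$.

\begin{corollary}
(i) A family of functions has gates with $N,W\le2^{(\log n)^{O(1)}}$ if and only if it has formulas with $2^{(\log n)^{O(1)}}$ leaves.

(ii) If every circuit of size $s$ can be replaced by an ungated soliton gate with $N,W\le s^{O(1)}$, then $\mathrm P\subseteq\mathrm{NC}^2/\mathrm{poly}$. Conversely, such a replacement exists if $\mathrm P\subseteq\mathrm{NC}^1/\mathrm{poly}$.
\end{corollary}

\begin{proof}
A circuit of depth $d$ unfolds into a formula with at most $2^d$ leaves, so (i) follows from Theorems~\ref{formula} and \ref{depth}. Problems in $\mathrm P$ have circuits of polynomial size, so Theorem~\ref{depth} gives the first part of (ii). For the second part, the evaluation of a given circuit on a given input is a problem in $\mathrm P$, and so has formulas of polynomial size by hypothesis. Fix the description of the circuit and apply Theorem~\ref{formula}.
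\end{proof}

Both inclusions are generally believed to be false; see Ref.~\cite{ghr} for background. The converse in (ii) shows that an unconditional proof of impossibility would separate $\mathrm P$ from $\mathrm{NC}^1/\mathrm{poly}$.

\section{Conclusion}
We have extended the idea of using a multisoliton solution as a logic gate from one or two inputs to every Boolean function, with auxiliary solitons which do not depend on the data. A formula costs three solitons per leaf in addition to the inputs. The number of solitons needed for the hardest functions lies between $2^n/(8n)$ and $(3+o(1))2^n/n$ for large $n$, the same order as the number of gates in an ordinary circuit. The determinant formula which makes the design possible also limits it, since it allows any ungated collision to be evaluated in small parallel depth.

The general construction is a statement about the ideal equation (\ref{manakov}). It uses very weak input solitons and very close wave numbers, so that its tolerances are exponentially small and its collision lengths correspondingly large. The output approaches $e_1$ or $e_2$ as closely as desired, but we do not claim restoration of noisy inputs. It would be useful to know which functions can be realized with moderate parameters such as those of Table~\ref{tab}.

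\appendix
\section{The $N$-soliton solution and its asymptotic analysis}\label{appA}
Let $\eta_j=k_j(t+ik_jz)$ and $K_{il}=1/(k_i+k_l^*)$. The matrix $K$ is positive definite. By Cramer's rule, the Gram determinant solution of Refs.~\cite{gram,one} is $q=\sum_i\alpha_i\xi_i$, where
\begin{equation}
\xi_i=e^{\eta_i}\big(1-(K\zeta)_i\big),\qquad \zeta_i=e^{\eta_i^*}(G\xi)_i,\qquad i=1,\dots,N.
\label{sys}
\end{equation}
Keep $\mathrm{Re}\,\eta_j$ bounded, and let $J$ be the set of $i$ with $\mathrm{Re}\,\eta_i\to+\infty$. Then $J=\{1,\dots,j-1\}$ as $z\to-\infty$, and $J=\{j+1,\dots,N\}$ as $z\to+\infty$. For all other $i\ne j$ we have $\mathrm{Re}\,\eta_i\to-\infty$.

Divide the equations with $i\in J$ by their exponentials. In the limit they read $(K\zeta)_i=1$ and $(G\xi)_i=0$, while $\xi_i=\zeta_i=0$ for $i\notin J\cup\{j\}$. Eliminating the unknowns with indices in $J$ gives
\[
q=\xi_j\,B_J(k_j)\alpha_j,\qquad
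\xi_j=\frac{c\,e^{\eta_j}}{1+g_Gg_K\,e^{2\mathrm{Re}\,\eta_j}} .
\]
Here $g_G,g_K>0$ are the Schur complements of $G_J,K_J$ in $G_{J\cup\{j\}},K_{J\cup\{j\}}$. The constant $c$ is the value at $k_j$ of the function $1-\sum_{l\in J}c_l/(\lambda+k_l^*)$ which vanishes at all $k_i$, $i\in J$. Thus $c=\prod_{l\in J}b_{k_l}(k_j)\ne0$. The limiting system is invertible, uniformly for bounded $\mathrm{Re}\,\eta_j$, which justifies the limit. This proves (\ref{asym}).

To prove (\ref{fact}), list the elements of $J$ in any order and build a product $\tilde B$ by the recursion (\ref{fact}), starting from $I$. At $\lambda=k_l$, $l\in J$, exactly one factor is singular, and the kernel of $\tilde B(k_l)$ is spanned by $\alpha_l$. The identity $\tilde B(\lambda)\tilde B(-\lambda^*)^\dagger=I$ holds because it holds for each factor. The residue $R_l$ of $\tilde B$ at $-k_l^*$ therefore satisfies $\tilde B(k_l)R_l^\dagger=0$, so $R_l=-r_l\alpha_l^\dagger$ for some vector $r_l$. Since $\tilde B(\infty)=I$, the conditions $\tilde B(k_i)\alpha_i=0$ become $\sum_{l\in J}r_lG_{li}=\alpha_i$. Hence $\tilde B=B_J$ for every order, which proves (\ref{fact}).

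\section{Proofs of Lemmas \ref{readout} and \ref{cluster}}\label{appB}
\begin{proof}[Proof of Lemma~\ref{readout}]
The vector $B_J(k_o)\alpha_o$ is nonzero by (\ref{fact}). Let $c=(c_1,c_2)\ne0$ be a row annihilating it, and put
\[
Y(\lambda)=\prod_{l\in J}(\lambda+k_l^*)\;cB_J(\lambda).
\]
This row is a polynomial of degree $m$ with leading coefficient $c$. We have $Y(k_l)\alpha_l=0$ for $l\in J\cup\{o\}$. By (\ref{BJ}), $Y(-k_l^*)$ is a multiple of $\alpha_l^\dagger$ for $l\in J$. Thus $Y(\lambda_i)a_i=0$ for all $2m+1$ pairs in the lemma.

Introduce the columns $g_j=(\lambda_i^ja_i^{(1)})_i$ and $h_j=(\lambda_i^ja_i^{(2)})_i$. The conditions just found say that $c_1g_m+c_2h_m$ is a combination of the $g_j,h_j$ with $j<m$. Hence
\[
(-1)^mc_1\Delta_{m+1}+c_2\Delta_m=0,\qquad
\Delta_r=\det(g_0,\dots,g_{r-1},h_0,\dots,h_{2m-r}).
\]
Expand $\Delta_r$ along its first $r$ columns. The term for a row set $Q$ contains the Vandermonde determinants of $Q$ and of its complement. Their signed product is the full Vandermonde determinant divided by $\prod_{i\in Q,j\notin Q}(\lambda_j-\lambda_i)$. The number $r(2m+1-r)$ of these factors is even, so $\Delta_r=Z_r\prod_{i<j}(\lambda_j-\lambda_i)$. Therefore $c\Phi=0$.
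\end{proof}

\begin{proof}[Proof of Lemma~\ref{cluster}]
Let a vertex $v$ have $n_v=2m_v+1$ leaves in its subtree, of which $s_v$ belong to $Q$. If the paths to two leaves separate at depth $d$, along edges labelled $w_c$ and $w_{c'}$, their numbers differ by $\delta^d(w_c-w_{c'}+O(\delta))$. Such a pair has exactly $d$ common ancestors other than the root. The denominator in (\ref{Phi}) thus vanishes in $\delta$ to order $\sum_vs_v(n_v-s_v)$, summed over the internal vertices other than the root.

This order is at most $E=\sum_vm_v(m_v+1)$. Equality holds precisely when $s_v=m_v+\chi_v$ with $\chi_v\in\{0,1\}$ at all these vertices, and only such sets contribute to $\lim\delta^E\Phi$. The same representation holds automatically at the leaves and at the root. There $\chi=1$ selects the first component of the vector and $\chi=0$ the second.

At an internal vertex $v$ with children $c=1,2,3$ we have $\sum_cm_c=m_v-1$ and $\sum_c\chi_c=1+\chi_v$. The pairs separating at $v$ contribute $\prod_{c\ne c'}(w_c-w_{c'})^{-s_c(n_{c'}-s_{c'})}$, where
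\[
s_c(n_{c'}-s_{c'})=m_c(m_{c'}+1)+(\chi_cm_{c'}-m_c\chi_{c'})+\chi_c(1-\chi_{c'}).
\]
The first term gives a nonzero factor independent of $Q$. The second is antisymmetric in $c,c'$, and so gives only a sign. Its exponent is, modulo $2$,
\[
\sum_{c\ne c'}\chi_cm_{c'}\equiv(m_v-1)+\chi_v+\chi_vm_v+\sum_c\chi_cm_c .
\]
In the product over all $v$, the sign $(-1)^{\chi_vm_v}$ occurs twice at each internal vertex other than the root, and equals $1$ at a leaf. At the root it cancels the sign $(-1)^m$ in (\ref{Phi}). Apart from constants, the factor remaining at $v$ is
\[
(-1)^{\chi_v}\prod_{c\ne c'}(w_c-w_{c'})^{-\chi_c(1-\chi_{c'})}.
\]
This is the coefficient in (\ref{Phi}) for $m=1$. Summing over the $\chi$'s from the leaves upwards therefore applies (\ref{triple}) at every vertex.
\end{proof}

\section{Estimates of the word length}\label{appC}
Suppose that a polynomial with integer coefficients of modulus at most $H$ is positive for all small $\delta>0$. Then it is positive for $0<\delta\le1/(H+2)$. Indeed, after division by the lowest power of $\delta$, its constant term is at least $1$ and the other terms total at most $H\delta/(1-\delta)<1$ in modulus.

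Call a polynomial with Gaussian rational coefficients \emph{short} if its degree, and the bit lengths of its coefficients written over a common denominator, are polynomially bounded in $n$, $L$ and $\log C$. Sums and products of polynomially many short polynomials are short, and so are determinants of polynomial order with short entries. This holds because the sum of the moduli of the coefficients is submultiplicative, and a determinant of order $N$ has $N!$ terms. We nest these operations only a bounded number of times.

In Theorem~\ref{formula}, the contrast condition is the positivity of $|V^{(1)}|^2-C^2|V^{(2)}|^2$ if $f(x)=1$, and of $|V^{(2)}|^2-C^2|V^{(1)}|^2$ if $f(x)=0$. For the real wave numbers $\lambda_l$ and the limiting vectors $\alpha_l$, these are short polynomials in $\delta$, uniformly in $x$, since $D\le L$. They are positive for small $\delta>0$. Hence $\delta$ can be taken to be a power of $1/2$ with polynomially bounded exponent.

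With this $\delta$ fixed, all wave numbers in Lemma~\ref{load} are short polynomials in $\tau$. After clearing the denominators of the matrices $M^{\pm1}$, so are the entries of $\beta_l$ and $\alpha_l$. The same argument gives a value of $\tau$ with polynomially many bits. The incoming polarizations of the rear group are then determinants of the form (\ref{V}) in the $\beta_l$, and also have polynomially many bits.

Finally, for the perturbation $k_j+j\kappa$ following Theorem~\ref{depth}, apply the same argument to $\pm(|V^{(1)}|^2-|V^{(2)}|^2)$ as a polynomial in $\kappa$, with $N$ and $W$ as the size parameters. Taking also $\kappa<2^{-2W}/N$ makes the perturbed wave numbers distinct.

\end{document}
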